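\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\inter}{\operatorname{int}}

\begin{document}
\title{Every configuration of $N$ limit cycles occurs in degree $\cO(\sqrt N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we find the order of the degree that is needed to realize an arbitrary configuration of $N$ limit cycles by a planar polynomial vector field. The known constructions need a degree proportional to $N$. We prove that degree $7\sqrt N+3$ always suffices, whereas some configurations require degree $\sqrt N$. More generally, every structurally stable phase portrait with $k$ saddles and periodic orbits in total occurs in degree at most $2\sqrt{6k}+3$, provided that its periodic orbits all have the same orientation. Without this proviso the optimal order is $k$. The proof stores the phase portrait in thin regularization layers of a Li\'enard system and then lowers the degree by a polynomial shear.

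\bigskip
\noindent\textbf{keywords.} Hilbert's 16th problem, configurations of limit cycles, regularization, Li\'enard systems, structural stability
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the phase portraits of the systems
\begin{equation}\label{eq:PQ}
 \dot x=P(x,y),\qquad \dot y=Q(x,y),
\end{equation}
where $P$ and $Q$ are real polynomials of degree at most $n$. The second part of Hilbert's 16th problem asks for two things: the number of limit cycles of \eqref{eq:PQ} and their relative position.

There has been rapid progress on the number. The lower bounds of order $n^2\log n$ in \cite{CL,IS} have been raised to a power of $n$ larger than $2$ by Liu, Qin and Sun \cite{LQS} and to order $n^4$ by Lundberg \cite{Lundberg}, and a proof of a finite upper bound for each $n$ has been announced in \cite{OpenAI}. In all of these lower bounds the position of the cycles is dictated by the construction. Those of \cite{Lundberg}, for example, form a single nest.

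The position is usually studied as an inverse problem. A \textit{configuration} is a finite union of disjoint simple closed curves in $\R^2$, and a vector field \textit{realizes} it if a homeomorphism of $\R^2$ maps it onto the union of all the limit cycles. Every configuration is realized by some polynomial field \cite{Sverdlove,SS}. Llibre and Rodr\'iguez \cite{LR} made this effective: for $N$ curves, of which $r$ are innermost, degree
\begin{equation}\label{eq:LR}
 2(N+r)-1
\end{equation}
suffices. Stabilities, multiplicities and periods can also be prescribed \cite{PS,MP}, and Coll, Dumortier and Prohens \cite{CDP} realized all configurations in slow-fast Li\'enard systems. As far as we know, the linear order of \eqref{eq:LR} has not been improved. Particular configurations do occur in lower degree, notably those formed by the ovals of an algebraic curve of low degree \cite{Christopher}. However, an algebraic curve containing a nest of $N$ ovals has degree at least $2N$.

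\subsection{Main result}
Let $\mathcal D(N)$ be the least $n$ such that every configuration of $N$ curves is realized in degree at most $n$. Each innermost cycle surrounds an equilibrium, so B\'ezout's theorem and \eqref{eq:LR} give $\sqrt N\le\mathcal D(N)\le 4N-1$. This leaves the following question:

\textit{What is the order of growth of $\mathcal D(N)$?}

We show that the lower bound has the correct order.

\begin{theorem}\label{thm:config}
Every configuration of $N\ge1$ curves, $r$ of them innermost, is realized by a polynomial vector field of degree at most
\[
 2\sqrt{6(N+r-1)}+3,
\]
whose periodic orbits are all hyperbolic. In particular,
\[
 \sqrt N\le \mathcal D(N)\le 7\sqrt N+3 .
\]
In degree at most $9\sqrt N+3$ one can also prescribe which cycles attract and which repel.
\end{theorem}

We deduce this from a result on entire phase portraits. It applies to Morse--Smale fields on $\R^2$, that is, to structurally stable fields for which infinity is a source or a sink; see \ref{A1}--\ref{A3} below. Two fields are \textit{equivalent} if an orientation-preserving homeomorphism maps the oriented orbits of one onto those of the other.

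\begin{theorem}\label{thm:portrait}
Let $X$ be a Morse--Smale field on $\R^2$ with $s$ saddles and $N$ periodic orbits, and suppose that $k=s+N\ge1$. Then $X$ is equivalent, on all of $\R^2$, to a polynomial Morse--Smale field of degree at most
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $2\sqrt{6k}+3$, if all the periodic orbits of $X$ have the same orientation;
\item $6k+1$ in general.
\end{enumerate}
\end{theorem}

Both orders are optimal, see Proposition~\ref{prop:lower}. For portraits without periodic orbits the result is sharp up to a constant for each individual portrait: the least degree lies between $\sqrt{2s+1}$ and $2\sqrt{6s}+3$, however the separatrices are arranged. We make no claim that the constants are optimal.

We work with regularization layers, as do Huzak and Kristiansen \cite{HK}. They join two fixed polynomial fields by a transition function $\phi$,
\begin{equation}\label{eq:switch}
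 Z_+\phi+Z_-(1-\phi),
\end{equation}
and obtain any number of limit cycles by altering $\phi$ in a small neighborhood of one point. The complexity is thus stored in a function of \textit{one} variable, inside a layer which the limiting system does not see. Our construction is similar in this respect, with one rational layer for each saddle and each cycle. The cycles in \cite{HK} are canards, detected by a slow divergence integral in an exponentially thin parameter range. Since each of our layers has to survive all the later ones, we use structurally stable layer problems instead.

The outcome is a Li\'enard system of degree $\cO(k)$ in $x$ and of degree one in $y$. Such a system can be compressed by the shear $(x,y)\mapsto(x,x^m+\delta y)$. We take this step from \cite[Lemma~6]{Lundberg}, where it is used on a thin annulus, and supplement it with terms that exclude further equilibria and cycles in the whole plane. Assembling polynomial fields from pieces at different scales is also the idea of the gluing method in \cite{IS}.

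\subsection{Overview}
Section~\ref{sec:setting} introduces three elementary pieces of a phase portrait and realizes each of them in the form \eqref{eq:switch}. In Section~\ref{sec:layer} we show that any of them can be inserted at a focus (Theorem~\ref{thm:insert}). Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:config} and \ref{thm:portrait}, and Section~\ref{sec:examples} gives an example and the lower bounds. Two lemmas are proved in Appendices~\ref{app:angle} and \ref{app:extend}.

\section{Morse--Smale fields and regularized switches}\label{sec:setting}
We call a smooth vector field $X$ on $\R^2$ \textit{Morse--Smale} if the following holds:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $X$ is transverse to the boundary of a smooth closed disc $K$. Every orbit outside $K$ reaches $K$ in one time direction and tends to infinity in the other.
\item\label{A2} There are finitely many equilibria and periodic orbits, all of them hyperbolic.
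\item\label{A3} There is no homoclinic or heteroclinic connection between saddles.
\end{enumerate}
The indices of the equilibria add up to $1$, so a field with $s$ saddles has $2s+1$ equilibria. We use the Andronov--Pontryagin--Peixoto theorem in the following form \cite{PP,ALGM}.

\begin{theorem}\label{thm:stable}
Let $U\subset\R^2$ be a compact region with smooth boundary, and let $X$ be transverse to $\partial U$ and satisfy \ref{A2} and \ref{A3} in $U$. Then every field $Y$ sufficiently $C^1$-close to $X$ has the same properties, and it is equivalent to $X$ on $U$ by a homeomorphism that tends to the identity as $Y\to X$.
\end{theorem}

If two closed curves each meet every orbit of an invariant annulus exactly once, then sliding along the orbits gives a self-equivalence that maps one curve onto the other. We use this to adjust boundaries.

\subsection{Elementary discs}
A smooth closed disc $\Delta$ is \textit{elementary} for $X$ if $X$ points strictly inward on $\partial\Delta$, satisfies \ref{A2} and \ref{A3} in $\Delta$, and its equilibria and periodic orbits in $\Delta$ are precisely one of the following:
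\begin{itemize}
\item[(C)] a source and a periodic orbit;
\item[(S)] a saddle and two sinks;
\item[(L)] a saddle, a sink and a source.
\end{itemize}
The points where stable separatrices of the saddle cross $\partial\Delta$ are the \textit{marked points}. Type C has none. The other two types are described by the Poincar\'e--Bendixson theorem. In type S both stable separatrices come from $\partial\Delta$, and they divide $\Delta$ into two halves with one sink in each. In type L the unstable separatrices end at the same sink and form a closed curve around the source. One stable separatrix then comes from the source and the other from $\partial\Delta$. So types S and L have two and one marked points, respectively. Discs that are elementary for $-X$ are also called elementary, with the same names for the types.

\begin{lemma}\label{lem:exist}
A Morse--Smale field with at least one saddle or periodic orbit has an elementary disc.
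\end{lemma}
\begin{proof}
If there is no periodic orbit, let $K'=K$. Otherwise let $K'$ be a disc with transverse boundary lying just inside an innermost periodic orbit. If $K'$ contains no saddle, then we are in the second case and $K'$ contains exactly one equilibrium. A disc with transverse boundary just outside the periodic orbit is then of type C.

Suppose that $K'$ contains a saddle. After reversing time if necessary, $X$ enters $K'$, and all unstable separatrices in $K'$ end at sinks. If those of some saddle end at different sinks, let $K_0$ be the arc formed by their closures. If not, each saddle in $K'$ determines a closed curve. We then let $K_0$ be a closed disc of least area bounded by such a curve. By minimality there is no saddle in its interior. That interior contains a stable separatrix, and hence a source.

In both cases $K_0$ is asymptotically stable and has a simply connected neighborhood within its basin. The outer boundary of a small sublevel set of a smooth Lyapunov function bounds a disc $\Delta\supset K_0$ which $X$ enters, and $\Delta\setminus K_0$ contains no equilibrium or periodic orbit. Counting indices shows that $\Delta$ has type S in the first case and type L in the second.
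\end{proof}

The next lemma is of a classical kind. We prove it in Appendix~\ref{app:extend}.

\begin{lemma}\label{lem:extend}
Let $\Delta$ and $\Delta'$ be elementary discs of the same type for two fields that both point inward, or both outward. In type C suppose that the periodic orbits have the same orientation. Then every orientation-preserving homeomorphism $\partial\Delta\to\partial\Delta'$ that maps the marked points onto the marked points extends to an equivalence $\Delta\to\Delta'$.
\end{lemma}

\subsection{Bounded perturbations of a focus}
Write $z=(x,y)$ and, for $0<a<2$,
\[
 A_az=(y-ax,-x),\qquad \lambda=-\tfrac a2+i\omega,\qquad\omega=\sqrt{1-a^2/4}.
\]
In the coordinate $\zeta=y+\lambda x$ the system $\dot z=A_az$ reads $\dot\zeta=\lambda\zeta$. Put
\[
 \rho=|\zeta|,\qquad \Theta=\arg\zeta+\frac{2\omega}{a}\log\rho\ \in\R/2\pi\mathbb Z .
\]
Along the linear flow $\dot\rho=-a\rho/2$ and $\dot\Theta=0$. Moreover $|\nabla\Theta|=\cO(\rho^{-1})$ and
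\begin{equation}\label{eq:Theta}
 \Theta(-z)=\Theta(z)+\pi,\qquad\Theta(\epsilon z)=\Theta(z)+\frac{2\omega}{a}\log\epsilon\quad(\epsilon>0).
\end{equation}

\begin{lemma}\label{lem:bounded}
Let $Z=A_az+b(z)$ with $b$ smooth and $|b|\le M$. There are constants $R_0$ and $C$, depending only on $a$ and $M$, with the following properties.
\begin{itemize}
\item[(i)] $\dot\rho\le-a\rho/4$ for $\rho\ge R_0$. In particular \ref{A1} holds.
\item[(ii)] If $\rho(z)\ge R_0$, then $\Theta$ converges along the backward orbit of $z$. The limit, called the \textnormal{phase} of the orbit, is within $C/\rho(z)$ of $\Theta(z)$.
\item[(iii)] If $Z$ is Morse--Smale, and if $b_j$ are uniformly bounded with $b_j\to b$ in $C^1$ on compact sets, then $A_az+b_j$ is Morse--Smale and equivalent to $Z$ for all large $j$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\dot\rho=-a\rho/2+\cO(1)$ and $\dot\Theta=\cO(\rho^{-1})$. This gives (i), and also $d\Theta/d\rho=\cO(\rho^{-2})$, which gives (ii). For (iii), apply Theorem~\ref{thm:stable} on an ellipse outside of which (i) holds for all the fields, and extend the equivalence by the flows.
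\end{proof}

\subsection{Three switches}
We work with Li\'enard systems
\begin{equation}\label{eq:lienard}
 \dot x=y-F(x),\qquad\dot y=-g(x).
\end{equation}
At an equilibrium the linearization has trace $-F'$ and determinant $g'$. Open vertical half-lines above and below the curve $y=F(x)$ are transversals, so a periodic or homoclinic orbit meets each of them at most once. The closure of such an orbit therefore consists of two graphs over an interval, one in $y\ge F(x)$ and one in $y\le F(x)$, and it is traversed clockwise.

As transition function we take $\phi(x)=x^2/(1+x^2)$, and we put
\[
 \mu_\beta(x)=\phi(x)-\beta^2(1-\phi(x))=\frac{x^2-\beta^2}{1+x^2}.
\]
For $0<a<2$ we consider the following three cases of \eqref{eq:lienard}:
\begin{align}
 F&=ax\,\mu_1(x), & g&=x,\label{eq:C}\\
 F&=ax, & g&=x\mu_1(x)+c\,\phi(x),\qquad c\ge0,\label{eq:S}\\
 F&=(ax-1)\mu_\beta(x), & g&=x\mu_\beta(x).\label{eq:L}
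\end{align}
Each has the form \eqref{eq:switch} with affine $Z_\pm$. Each can also be written as
\begin{equation}\label{eq:block}
 \dot z=A_az+b(x),\qquad b(x)=\frac{(b_1(x),b_2(x))}{1+x^2},\qquad\deg b_1,\deg b_2\le2 .
\end{equation}
Hence $b$ is bounded and $b'(x)=\cO(x^{-2})$ at infinity.

\begin{proposition}\label{prop:blocks}
Let $\beta=\beta(a)>0$ be small enough. For all large $R$ the ellipse $\{\rho\le R\}$ is an elementary disc of type C for \eqref{eq:C}, of type S for \eqref{eq:S}, and of type L for \eqref{eq:L}. All the sinks and sources are foci.
\end{proposition}
\begin{proof}
The fields point inward by Lemma~\ref{lem:bounded}.

\textit{System \eqref{eq:C}.} This is an example of Sansone and Conti, and we use the Dulac function of Gasull and Giacomini; see \cite[Section~2.3]{Gasull}. The only equilibrium is an unstable focus, so a periodic orbit exists. Since $|F|\le a|x|$, the function $V=y^2-Fy+x^2$ is positive away from the origin, and
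\[
 \dot V+F'V=x^2F'-xF=\frac{4ax^4}{(1+x^2)^2}.
\]
Dividing by $V$ and integrating gives $\oint F'\,dt>0$ on each periodic orbit. They are therefore all hyperbolic and attracting, and so there is only one.

\textit{System \eqref{eq:S}.} Here $g=x(x^2+cx-1)/(1+x^2)$. We have $g'(0)=-1$, and $g'=1$ at the other two zeros. This gives a saddle and two stable foci. The divergence is $-a$, which excludes periodic and homoclinic orbits.

\textit{System \eqref{eq:L}.} There is a saddle at $(0,\beta^2)$. At the other equilibria $(\pm\beta,0)$ we have
\[
 F'=\mp\frac{2\beta(1\mp a\beta)}{1+\beta^2},\qquad g'=\frac{2\beta^2}{1+\beta^2}.
\]
For small $\beta$ we get $0<(F')^2<4g'$, so $(\beta,0)$ is an unstable focus and $(-\beta,0)$ a stable one. Put $G(x)=\int_0^xg$ and $H=y^2/2+G(x)$. Then
\[
 \dot H=-gF=x(1-ax)\mu_\beta(x)^2.
\]
As $\beta\to0$ the number $G(1/a)$ has a positive limit, so we may assume that $a\beta<1$ and $G(1/a)>\beta^4/2$.

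Suppose that there is a periodic or homoclinic orbit whose closure projects onto $[x_l,x_r]$. At a turning point $\ddot x=-g$, so $g(x_l)<0$ unless $x_l=0$, and $g(x_r)>0$ unless $x_r=0$. If $x_r\le0$, then $H$ is strictly decreasing along the orbit, which is impossible. If $x_l\ge0$, then $x_l<\beta$, and $H\le\beta^4/2$ at the leftmost point. Follow the orbit backward from there. In the strip $0\le x\le1/a$ the function $H$ then decreases, so the orbit cannot reach $x=1/a$. Again $H$ is strictly monotone along the whole orbit.

There remains the case $x_l<-\beta$, $x_r>\beta$. Here we compare the orbit with its mirror image. Let $y(x)$ be either of its two graphs, let $x_1=\min(x_r,-x_l)$, and put, for $0\le x\le x_1$,
\[
 d=y(x)-y(-x),\qquad w=y(x)-F(x),\qquad\tilde w=y(-x)-F(-x).
\]
Since $g$ is odd and $F(x)-F(-x)=2ag(x)$, we have $d=w-\tilde w+2ag$ and
\[
 d'=\frac{g\,d-2ag^2}{w\tilde w},\qquad w\tilde w>0\qquad(0<x<x_1).
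\]
On $]0,\beta]$ we have $g\le0$, so $d'\le0$ wherever $d>0$. As $d(0)=0$, it follows that $d\le0$ on $[0,\beta]$. Gronwall's inequality then gives $d\le0$ on $[\beta,x_1]$. This holds for both graphs. On the other hand $g(x_1)>0$. If $x_1=x_r$, then $w=0$ and $\tilde w\le0$ at $x_1$ on the lower graph. If $x_1=-x_l$, then $\tilde w=0$ and $w\ge0$ at $x_1$ on the upper graph. In both cases $d(x_1)>0$, a contradiction.
\end{proof}

The parameter $c$ will be used to aim the two stable separatrices of \eqref{eq:S}. The following lemma is proved in Appendix~\ref{app:angle}.

\begin{lemma}\label{lem:angle}
Let $\theta_1(c)$ and $\theta_2(c)$ be the phases of the stable separatrices of \eqref{eq:S}. As $c$ ranges over $[0,\infty[$, their distance in $\R/2\pi\mathbb Z$ takes every value in $]0,\pi]$.
\end{lemma}

\section{Inserting a layer at a focus}\label{sec:layer}
Let $\cL_k$ be the set of Li\'enard fields
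\begin{equation}\label{eq:Lk}
 Z(z)=A_1z+\frac{(P(x),Q(x))}{D(x)},
\end{equation}
where $P$, $Q$, $D$ are polynomials with $D>0$, $\deg D=2k$ and $\deg P,\deg Q\le2k$. The proofs of our main results rest on the following theorem.

\begin{theorem}\label{thm:insert}
Let $Z\in\cL_k$ be Morse--Smale and let $p$ be a focus of $Z$. There is a closed disc $\Delta$ around $p$, with transverse boundary and contained in the basin of attraction or repulsion of $p$, with the following property. Choose one of the types C, S, L, and a set $\mathcal M\subset\partial\Delta$ of $0$, $2$, $1$ points, respectively. Then there is a sequence $Z_j\in\cL_{k+1}$ such that:
\begin{itemize}
\item[(i)] $\Delta$ is an elementary disc of the chosen type for $Z_j$, and its marked points tend to $\mathcal M$;
\item[(ii)] there are equivalences $h_j$ from $Z$ to $Z_j$ on $\R^2\setminus\inter\Delta$, and $h_j\to\mathrm{id}$ uniformly on $\partial\Delta$;
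\item[(iii)] $Z_j$ satisfies \ref{A1} and \ref{A2}, and if all sinks and sources of $Z$ are foci, then so are those of $Z_j$.
\end{itemize}
\end{theorem}

The substitution $(y,t)\mapsto(-y,-t)$ replaces $F$ by $-F$ in \eqref{eq:lienard}. Using it if $p$ is unstable, then translating and rescaling $y$ and $t$, we obtain Li\'enard coordinates in which $p=0$ and
\[
 Z(z)=A_az+\cO(|z|^2),\qquad 0<a<2 .
\]
Take $b$ from \eqref{eq:block} for the chosen type and put
\begin{equation}\label{eq:Zeps}
 Z_\epsilon=Z+e_\epsilon,\qquad e_\epsilon(x)=\epsilon\,b(x\epsilon^{-1}).
\end{equation}
The term $e_\epsilon$ is a bounded rational function of $x$ with denominator $\epsilon^2+x^2$. In the original coordinates we therefore have $Z_\epsilon\in\cL_{k+1}$. Uniformly on $\R$,
\begin{equation}\label{eq:ebounds}
 e_\epsilon=\cO(\epsilon),\qquad e_\epsilon'=\cO(1),
\end{equation}
and $e_\epsilon'\to0$ uniformly outside every neighborhood of $x=0$.

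The eigenvalues of a focus are nonresonant. By Poincar\'e's theorem, $Z$ is therefore linearized near $p$ by an analytic map $\Psi=\mathrm{id}+\cO(|z|^2)$. The function $\widehat\Theta=\Theta\circ\Psi$ is a first integral of $Z$, with
\[
 \widehat\Theta=\Theta+\cO(\rho),\qquad\nabla\widehat\Theta=\nabla\Theta+\cO(1).
\]
We put $\Delta=\{\rho\le\rho_0\}$, with $\rho_0$ so small that $\dot\rho\le-3a\rho/8$ for $Z$ in $\Delta$ and that $\widehat\Theta:\partial\Delta\to\R/2\pi\mathbb Z$ is a diffeomorphism.

The proof has three parts. We study $Z_\epsilon$ at distance $\cO(\epsilon)$ from $p$, then in the rest of $\Delta$, and finally outside $\Delta$.

\subsection{Dynamics in the scaling chart}\label{sec:scaling}
With $z=\epsilon z_2$, system \eqref{eq:Zeps} becomes
\[
 \dot z_2=\epsilon^{-1}Z(\epsilon z_2)+b(x_2).
\]
As $\epsilon\to0$ this converges to \eqref{eq:block} in $C^1$ on compact sets. Fix a large $R$. By Proposition~\ref{prop:blocks} and Theorem~\ref{thm:stable}, the ellipse $\{\rho\le\epsilon R\}$ is an elementary disc of the chosen type for all small $\epsilon$, and its sinks and sources are foci. In the coordinate $z_2$, its marked points converge to those of \eqref{eq:block}.

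Let $\theta_i$ denote the phases of the stable separatrices of \eqref{eq:block} that come from infinity. By Lemma~\ref{lem:bounded}(ii) and \eqref{eq:Theta}, the values of $\widehat\Theta$ at the marked points are
\begin{equation}\label{eq:phase}
 \theta_i+\frac{2\omega}{a}\log\epsilon+\cO(R^{-1})+o(1),
\end{equation}
where $o(1)\to0$ as $\epsilon\to0$ with $R$ fixed.

\subsection{The transition to the boundary of $\Delta$}\label{sec:transition}
In the annulus $\epsilon R\le\rho\le\rho_0$, with $R$ large, \eqref{eq:ebounds} gives
\[
 \dot\rho\le-\tfrac{3a}8\rho+\cO(\epsilon)\le-\tfrac a4\rho,\qquad
 \frac{d}{dt}\widehat\Theta=\nabla\widehat\Theta\cdot e_\epsilon=\cO(\epsilon\rho^{-1}).
\]
All orbits thus cross the annulus, so $\Delta$ is an elementary disc of the chosen type. During a crossing, $\widehat\Theta$ changes by
\[
 \cO\Big(\epsilon\int_{\epsilon R}^{\rho_0}\rho^{-2}\,d\rho\Big)=\cO(R^{-1}).
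\]
Hence \eqref{eq:phase} also holds for the marked points on $\partial\Delta$. These do not depend on $R$, and so their $\widehat\Theta$-values are
\begin{equation}\label{eq:phase2}
 \theta_i+\frac{2\omega}{a}\log\epsilon+o(1),\qquad\epsilon\to0 .
\end{equation}

\subsection{Dynamics outside $\Delta$}\label{sec:outer}
The layer extends along the whole line $x=0$, where $e_\epsilon$ is not $C^1$-small. Outside $\Delta$, however, $Z$ crosses this line transversally, and the layer can be removed by a change of coordinates.

By Lemma~\ref{lem:bounded}(i), applied in the original coordinates, there is an ellipse $K\supset\Delta$ for which \ref{A1} holds for $Z$ and for all $Z_\epsilon$ with $\epsilon\le1$. Let $U=K\setminus\inter\Delta$. The first component $Z^1=y-F(x)$ of $Z$ vanishes on $x=0$ only at $p$. So there is a smooth function $\chi$ with compact support such that $\chi Z^1=1$ near $U\cap\{x=0\}$. Put
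\[
 J_\epsilon(x)=\int_0^xe_\epsilon(t)\,dt,\qquad\Phi_\epsilon(z)=z-\chi(z)J_\epsilon(x).
\]
Then $\Phi_\epsilon\to\mathrm{id}$ in $C^1$, and
\[
 D\Phi_\epsilon\,Z_\epsilon=Z+(1-\chi Z^1)\,e_\epsilon-\chi\,e_\epsilon^1\,e_\epsilon-(\nabla\chi\cdot Z_\epsilon)\,J_\epsilon .
\]
The last three terms tend to zero in $C^1$ on a neighborhood of $U$. For the first of them this holds because $1-\chi Z^1$ vanishes near $x=0$. For the other two it follows from \eqref{eq:ebounds} and from $J_\epsilon,J_\epsilon'=\cO(\epsilon)$. Therefore $(\Phi_\epsilon)_*Z_\epsilon\to Z$ in $C^1$ near $U$.

We apply Theorem~\ref{thm:stable} on $U$, compose with $\Phi_\epsilon^{-1}$ and slide along orbits near $\partial U$. This gives equivalences from $Z$ to $Z_\epsilon$ on $U$ that tend to the identity, and they extend outside $K$ by the flows. The equilibria and periodic orbits of $Z_\epsilon$ in $U$ are hyperbolic, and foci remain foci.

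\subsection{Conclusions}\label{sec:conclusions}
In type S, use Lemma~\ref{lem:angle} to choose $c$ so that the distance between $\theta_1$ and $\theta_2$ equals the distance between the two points of $\widehat\Theta(\mathcal M)$. In types S and L there is then a $\tau$ such that the points $\theta_i+\tau$ make up $\widehat\Theta(\mathcal M)$. In type C let $\tau=0$. Take $\epsilon_j\to0$ with $(2\omega/a)\log\epsilon_j\equiv\tau\pmod{2\pi}$ and put $Z_j=Z_{\epsilon_j}$. Item (i) follows from \eqref{eq:phase2}, and items (ii) and (iii) follow from Sections~\ref{sec:scaling} and \ref{sec:outer}. This proves Theorem~\ref{thm:insert}.

\section{Proof of Theorems~\ref{thm:config} and \ref{thm:portrait}}\label{sec:proofs}
Time reversal and reflection preserve the degree. We may therefore assume that $X$ enters the disc $K$ in \ref{A1} and, in Theorem~\ref{thm:portrait}(a), that its periodic orbits are clockwise.

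\subsection{Li\'enard models}
\begin{theorem}\label{thm:lienard}
Let $X$ be a Morse--Smale field that enters $K$, with $k$ saddles and periodic orbits in total and with all periodic orbits clockwise. Then $X$ is equivalent to a Morse--Smale field in $\cL_k$ whose sinks and sources are foci.
\end{theorem}
\begin{proof}
If $k=0$, then all orbits tend to a single sink and we take $A_1z$. Let $k\ge1$, and let $\Delta_X$ be an elementary disc given by Lemma~\ref{lem:exist}. Change $X$ in the interior of $\Delta_X$ so that this disc lies in the basin of a single hyperbolic sink or source. The resulting field $X'$ is Morse--Smale with $k-1$ saddles and periodic orbits. By induction there is an equivalence $h$ from $X'$ to a Morse--Smale field $Z\in\cL_{k-1}$ whose sinks and sources are foci.

The new equilibrium is mapped to a focus $p$. Let $\Delta$ be the disc around $p$ from Theorem~\ref{thm:insert}. After sliding along orbits we have $h(\Delta_X)=\Delta$. Apply Theorem~\ref{thm:insert} with the type of $\Delta_X$, taking for $\mathcal M$ the image under $h$ of the marked points of $X$. Then $h_j\circ h$ is an equivalence from $X$ outside $\inter\Delta_X$ to $Z_j$ outside $\inter\Delta$. The preimages under $h_j\circ h$ of the marked points of $Z_j$ converge to the marked points of $X$.

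We make them agree exactly by perturbing $X$. On an inner collar of $\partial\Delta_X$ take coordinates $(\xi,t)$ in which $X=\partial_t$. Let $\sigma_j$ be diffeomorphisms of $\partial\Delta_X$, tending smoothly to the identity, that move the marked points of $X$ to those preimages. Push $X|_{\Delta_X}$ forward by diffeomorphisms, also tending smoothly to the identity, that equal $(\sigma_j(\xi),t)$ near $\partial\Delta_X$ and the identity beyond the collar. This does not change the field near $\partial\Delta_X$. We obtain smooth fields $X_j\to X$ that agree with $X$ outside $\Delta_X$ and have the required marked points. For large $j$ they are equivalent to $X$ by Theorem~\ref{thm:stable}.

The periodic orbits of both $X_j$ and $Z_j$ are clockwise. By Lemma~\ref{lem:extend}, $h_j\circ h$ extends over $\Delta_X$ to an equivalence from $X_j$ to $Z_j$. Thus $Z_j\in\cL_k$ is equivalent to $X$. In particular it satisfies \ref{A3}, and the remaining properties are given by Theorem~\ref{thm:insert}(iii).
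\end{proof}

\subsection{Lowering the degree}
Theorem~\ref{thm:portrait}(a) follows from Theorem~\ref{thm:lienard} and the next result.

\begin{proposition}\label{prop:shear}
Every Morse--Smale field in $\cL_k$, $k\ge1$, is equivalent to a polynomial Morse--Smale field of degree at most $2\sqrt{6k}+3$.
\end{proposition}
\begin{proof}
Let $Z$ be as in \eqref{eq:Lk}. Put
\[
 m=\big\lceil\sqrt{2k/3}\,\big\rceil,\qquad d=\lfloor2k/m\rfloor+m-1,
\]
and let $\ell$ be the integer with $2\ell\in\{d+1,d+2\}$. Given a polynomial $f(x)$ of degree at most $2k$, replace each power $x^{mq+i}$, $0\le i<m$, by $u^iv^q$. This gives a polynomial $f^\sharp(u,v)$ of degree at most $d$ with $f^\sharp(x,x^m)=f(x)$.

For $\eta>0$ define
\[
 W(u,v)=D^\sharp(u,v)+\eta\,(1+u^2+v^2)^\ell+M(v-u^m)^2 .
\]
The sum of the first two terms is positive on the curve $v=u^m$, and it is at least $\frac\eta2(1+u^2+v^2)^\ell$ outside a compact set. We can therefore choose $M=M(\eta)>0$ so that $W>0$ on $\R^2$. The quotients $P^\sharp/W$ and $Q^\sharp/W$ are then bounded on $\R^2$. For $\delta\ge0$ put
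\[
 Z_{\eta,\delta}(z)=A_1z+\frac{(P^\sharp,Q^\sharp)}{W}\,(x,x^m+\delta y).
\]
For $\delta=0$ the second term is
\[
 \frac{(P(x),Q(x))}{D(x)+\eta\,(1+x^2+x^{2m})^\ell}.
\]
It is bounded independently of $\eta$, and as $\eta\to0$ it tends to $(P,Q)/D$ in $C^1$ on compact sets. By Lemma~\ref{lem:bounded}(iii) we can fix $\eta$ so that $Z_{\eta,0}$ is Morse--Smale and equivalent to $Z$. With $\eta$ and $M$ fixed, the second term of $Z_{\eta,\delta}$ is bounded independently of $\delta$ and is smooth in $(z,\delta)$. The same lemma now gives a $\delta>0$ for which $Z_{\eta,\delta}$ is Morse--Smale and equivalent to $Z$.

The map $(x,y)\mapsto(u,v)=(x,x^m+\delta y)$ is an orientation-preserving diffeomorphism of $\R^2$. In these coordinates, and after multiplication by $W>0$, the field $Z_{\eta,\delta}$ becomes
\begin{align*}
 \dot u&=\big(\delta^{-1}(v-u^m)-u\big)W+P^\sharp,\\
 \dot v&=mu^{m-1}\dot u+\delta\,(Q^\sharp-uW).
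\end{align*}
Since $\deg W\le\max(d+2,2m)$, this polynomial field has degree at most
\[
 \deg W+2m-1\le\max\big(2k/m+3m,\ 4m-1\big)\le2\sqrt{6k}+3 .
\]
Here we used $2k/m\le\sqrt{6k}$ and $3m\le\sqrt{6k}+3$.
\end{proof}

\subsection{Arbitrary orientations}
To prove Theorem~\ref{thm:portrait}(b) we repeat the induction of Theorem~\ref{thm:lienard} in a larger class. It consists of the fields $A_1z+(P,Q)/D$, where $P$, $Q$ and $D>0$ are polynomials in both variables and $(P,Q)/D$ is bounded. At a focus $p$ we choose affine coordinates and a constant time factor so that $p=0$ and the linear part is $A_a$. Two changes are needed.

First, we replace $e_\epsilon$ in \eqref{eq:Zeps} by
\[
 \frac{\epsilon}{\epsilon+|z|^2}\,e_\epsilon(x).
\]
This is still $\cO(\epsilon)$, and in the scaling chart the new factor is $(1+\epsilon|z_2|^2)^{-1}$, which tends to $1$. Sections~\ref{sec:scaling}, \ref{sec:transition} and \ref{sec:conclusions} therefore apply unchanged. Outside $\Delta$ the new term tends to zero in $C^1$, so Theorem~\ref{thm:stable} applies there directly. The degree of $D$ increases by $4$.

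Secondly, a periodic orbit inserted in this way turns in the same sense as the focus. If the other sense is required, we first add to $\dot\zeta$ the bounded term
\[
 (\bar\lambda-\lambda)\frac{\epsilon^2\zeta}{\epsilon^2+|\zeta|^2}.
\]
It does not change $\dot\rho$, and it tends to zero in $C^1$ outside $\Delta$. For small $\epsilon$ the new field is therefore Morse--Smale and equivalent to the old one. Its linear part at $p$ is $\dot\zeta=\bar\lambda\zeta$, a focus turning the other way. The degree of $D$ increases by $2$.

At the end $\deg D\le4k+2N\le6k$. Boundedness gives $\deg P,\deg Q\le\deg D$, so multiplication by $D$ yields a polynomial field of degree at most $6k+1$. This completes the proof of Theorem~\ref{thm:portrait}.

\subsection{Configurations}
Consider a configuration of $N$ curves, $r$ of them innermost. Up to homeomorphism it is determined by its nesting. We build a Morse--Smale field with this nesting from the outside in, starting from a global sink. Each step replaces a small disc around a sink or a source by an elementary disc. We glue so that the marked points avoid the finitely many existing separatrices, and we take all periodic orbits clockwise.

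Suppose that a region of the configuration has $j\ge1$ inner boundary curves and that it is so far represented by one sink or source. With $j-1$ discs of type S we split this equilibrium into $j$, and we then replace each of these by a disc of type C. There are $N+1-r$ such regions, and their numbers $j$ add up to $N$. The resulting field thus has $r-1$ saddles, so $k=N+r-1<2N$. Theorem~\ref{thm:portrait}(a) gives the first bound in Theorem~\ref{thm:config}, and $2\sqrt{12}<7$.

If stabilities are prescribed, we may have a sink where a source is needed, or conversely. A disc of type L supplies an equilibrium of the missing kind at the cost of one saddle. Then $k<3N$, and $2\sqrt{18}<9$. The lower bound in Theorem~\ref{thm:config} is Proposition~\ref{prop:lower}(i) below with $r=N$. This completes the proof of Theorem~\ref{thm:config}.

\section{Examples}\label{sec:examples}
For a nest, the construction only uses \eqref{eq:C} and its time reversal, always at the origin. It gives
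\[
 \dot x=y-x-2\sum_{j=1}^N(-1)^j\frac{\epsilon_j^2\,x}{\epsilon_j^2+x^2},\qquad\dot y=-x .
\]
If each $\epsilon_j>0$ is small enough in terms of the previous ones, this system has exactly $N$ periodic orbits. They are nested and hyperbolic.

The bound of Theorem~\ref{thm:config} is smaller than \eqref{eq:LR} as soon as $N+r\ge9$. For $N=10^4$ it gives $100\le\mathcal D(N)\le695$, while \eqref{eq:LR} gives $\mathcal D(N)\le39999$. The following elementary observations show that our orders of growth cannot be lowered.

\begin{proposition}\label{prop:lower}
Suppose that \eqref{eq:PQ} has degree $n$.
\begin{itemize}
\item[(i)] If it has $r$ periodic orbits with disjoint interiors, then $n\ge\sqrt r$.
\item[(ii)] If it is equivalent to a Morse--Smale field with $s$ saddles, then $n\ge\sqrt{2s+1}$.
\item[(iii)] If it has $N$ nested periodic orbits with alternating orientations, then $n\ge2N-1$.
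\end{itemize}
\end{proposition}
\begin{proof}
Divide $P$ and $Q$ by their greatest common divisor. The quotient field has at most $n^2$ zeros by B\'ezout's theorem, and it has the same index as \eqref{eq:PQ} along every closed curve on which \eqref{eq:PQ} does not vanish. This gives (i) and (ii).

For (iii), take a line that is transverse to the $N$ orbits and passes through a point inside the innermost one. On each of the two rays from that point, mark the first intersection with each orbit. There the ray leaves the interior of the orbit, so the direction of crossing is determined by the orientation. The component of the field normal to the line therefore has alternating signs at these $2N$ points. On the line it is a polynomial of degree at most $n$.
\end{proof}

A Morse--Smale field with $s=0$ as in (iii) is given in polar coordinates by
\[
 \dot\varrho=\varrho\prod_{j=1}^N(j-\varrho^2),\qquad\dot\vartheta=\cos(\pi\varrho^2).
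\]

\appendix
\section{The phases of the stable separatrices}\label{app:angle}
We prove Lemma~\ref{lem:angle}. The intersections of the stable separatrices with a large ellipse depend continuously on $c$, and the estimate in Lemma~\ref{lem:bounded}(ii) is locally uniform in $c$. Hence the phases are continuous in $c$. For $c=0$ the symmetry $z\mapsto-z$ interchanges the two separatrices, so the distance is $\pi$ by \eqref{eq:Theta}. It remains to show that the distance tends to $0$ as $c\to\infty$.

By \eqref{eq:Theta}, the distance is unchanged if we replace $z$ by $cz$. In terms of $w=y-ax$ the system then reads
\begin{equation}\label{eq:gc}
 \dot x=w,\qquad\dot w=-aw-g_c(x),\qquad g_c(x)=x+1-\frac{2x+1}{1+c^2x^2}.
\end{equation}
For $c\ge1$ we have $|g_c(x)-x|\le3$, so Lemma~\ref{lem:bounded} applies uniformly in $c$. The zeros of $g_c$ are $x_-<-1$, $0$ and $x_+>0$, and $G_c(x)=\int_0^xg_c$ is nonpositive on $[-1,x_+]$. The energy $E=w^2/2+G_c(x)$ satisfies $\dot E=-aw^2$. It is thus positive on the stable separatrices.

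Fix $0<\nu<1$ and follow a stable separatrix backward from the saddle for as long as it stays in the strip $|x|\le\nu$. Since $E>0$, it can only have $w=0$ at points with $x>x_+$, where $\ddot x<0$. So it has at most one turning point, and the total variation of $x$ is at most $3\nu$. Let $\bar w$ be the maximum of $|w|$ on a piece of this arc that starts at the saddle. On that piece $E\le3a\nu\bar w$ and $|G_c|\le4\nu$, whence
\[
 \tfrac12\bar w^2\le3a\nu\bar w+4\nu .
\]
The separatrix is unbounded. It therefore leaves the strip, at a point $z_c$ with $|x|=\nu$ and $|w|\le C\sqrt\nu$, where $C$ is independent of $c$ and $\nu$.

Take any sequence $c\to\infty$. The fields \eqref{eq:gc} have uniformly linear growth. Along a subsequence, the backward solutions starting from $z_c$ at time $0$ therefore converge locally uniformly to a curve $z(t)$, $t\le0$. This curve satisfies $\dot x=w$, and wherever $x\ne0$ it solves
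\begin{equation}\label{eq:affine}
 \dot x=w,\qquad\dot w=-aw-x-1 .
\end{equation}
Since $G_c\to x^2/2+x$ locally uniformly, the energy identity passes to the limit and gives
\[
 \tfrac12w(t)^2+\tfrac12x(t)^2+x(t)\ge a\int_t^0w^2\,dt'>0\qquad(t<0).
\]
The last inequality holds because $z(0)$ is not the equilibrium $z_*$ of \eqref{eq:affine}. All zeros of $x(t)$ are thus simple, and $z(t)$ solves \eqref{eq:affine} for all $t\le0$. Its phase is $\Theta(z(0)-z_*)$. By the uniform estimate in Lemma~\ref{lem:bounded}(ii), the phases of the separatrices converge to this value along the subsequence.

Now $z(0)=\cO(\sqrt\nu)$ and $z_*\ne0$. Every limit point of $\theta_1$ or $\theta_2$, computed for \eqref{eq:gc}, is therefore within $\cO(\sqrt\nu)$ of $\Theta(-z_*)$. As $\nu$ is arbitrary, both phases tend to $\Theta(-z_*)$. \qed

\section{Extending equivalences over elementary discs}\label{app:extend}
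We prove Lemma~\ref{lem:extend}, assuming that the fields point inward. For types S and L we use the standard parametrization by arc length; compare \cite{PdM}.

\subsection{Types S and L}
Cut $\partial\Delta$ at the marked points. This gives two closed arcs in type S and one in type L. To an interior point of an arc we assign its forward orbit, which ends at a sink. To an endpoint we assign the limiting broken orbit, which is a stable separatrix followed by an unstable one. In type L we get a second such family by cutting the circle of orbits that leave the source at the stable separatrix.

The equilibria are hyperbolic, so the part of any of these orbits within distance $\nu$ of the equilibria has length $\cO(\nu)$. Parametrizing each orbit by normalized arc length therefore gives a continuous map $[0,1]^2\to\Delta$ for each family, the first variable labelling the orbit. We reparametrize the second variable piecewise linearly, and continuously in the first, so that on both vertical sides the saddle sits at height $1/2$.

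The two squares cover $\Delta$, and the only identifications are the following.
\begin{itemize}
\item[(S)] In each square the top side is collapsed to a sink and the upper halves of the vertical sides are glued to each other. Each lower half is glued to the lower half in the other square that starts at the same marked point.
\item[(L)] In each square the lower halves of the vertical sides are glued to each other. Each upper half is glued to the upper half in the other square that follows the same unstable separatrix. The top sides are collapsed to the sink, and the bottom side of the second square is collapsed to the source.
\end{itemize}
All gluings preserve the second variable. A continuous surjection between compact Hausdorff spaces is a quotient map, so $\Delta$ is the quotient of the two squares.

Do the same for $\Delta'$. Parametrize its boundary arcs through the given homeomorphism and, in type L, orient the second square so that the gluing pattern is the same as for $\Delta$. The identity on the squares then induces the required equivalence.

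\subsection{Type C}
Neighborhoods of equally oriented hyperbolic attracting periodic orbits are equivalent, as are neighborhoods of hyperbolic sources \cite{ALGM,PdM}, and in the remaining annuli all orbits cross from one boundary to the other. Up to a common reflection, both discs are therefore equivalent to
\[
 \dot\varrho=\varrho(1-\varrho),\qquad\dot\vartheta=-1,\qquad\varrho\le2 .
\]
It suffices to extend an orientation-preserving homeomorphism of the circle $\varrho=2$, with lift $\sigma$, to a self-equivalence of this model.

On $1<\varrho\le2$ use as coordinates the angle $\alpha$ at which the orbit entered and the time $t\ge0$ since then, so that $\vartheta=\alpha-t$. Choose $T>\max|\sigma(\alpha)-\alpha|$. The map
\[
 (\alpha,t)\mapsto\big(\sigma(\alpha),\ t+\min(t/T,1)\,(\sigma(\alpha)-\alpha)\big)
\]
is a homeomorphism that preserves oriented orbits and equals $\sigma$ at $t=0$. For $t\ge T$ it preserves $\vartheta$ and changes $t$ by a bounded amount. It therefore extends continuously by the identity to $\varrho\le1$. \qed

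\end{document}
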